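\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Links vs. inner spheres of definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampaio proved that, for a definable set with connected link at $0$ or at infinity, the inner distance of a level of a definable radius function is equivalent to the inner distance of the set. We find the optimal constant in this theorem. We also replace its hypotheses on the function by a monotonicity condition, which requires neither definability nor Lipschitz continuity and is essentially necessary. We prove that the inner distance to a point, which need not be definable, satisfies this condition in every o-minimal structure. Thus the theorem holds for the spheres of the inner distance. It does so uniformly in the centre and at all but a bounded number of scales.
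\end{abstract}

\maketitle
\tablecontents

\section{Introduction}

Many questions on the Lipschitz geometry of a singularity, at a point or at infinity, are studied by cutting the set with spheres. For instance, a definable set with connected link is Lipschitz normally embedded (LNE) exactly when its links are uniformly LNE, see \cite{MS,Nguyen,CGM,Sampaio}. For the inner geometry, however, Euclidean spheres are not the natural cuts, since they depend on the embedding.

Our aim is to find which cuts can be used, and how much they distort the inner distance.

Let $\omega$ stand for $0$ or $+\infty$, let $d_X$ be the inner distance of a set $X$, and write $A_{\varphi,t}=\{x\in A;\varphi(x)=t\}$. A {\bf radius function} for $A$ is a definable Lipschitz function on $A$ that is comparable to $\|x\|$. We start from the following result of Sampaio.

\begin{theorem}[Theorem 2.2 in \cite{Sampaio}]\label{thm:sampaio}
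Let $A\subset\R^n$ be a definable set with connected link at $\omega$, and let $\varphi$ be a radius function for $A$. There is $K$ such that $d_A\le d_{A_{\varphi,t}}\le Kd_A$ on $A_{\varphi,t}$ for all $t$ close to $\omega$.
\end{theorem}

The proof in \cite{Sampaio} gives no value of $K$, and it needs $\varphi$ to be definable. This hypothesis cannot just be deleted: the function $\|x\|(2+\sin(10\log\|x\|))$ on $\R^n$ has disconnected levels at every scale. But it excludes the intrinsic radius $d_A(p,\cdot)$. That function is not semialgebraic even when $A$ is a circle, and Denkowski and Kosiba \cite{DK} have found a compact semialgebraic surface whose inner distance is not subanalytic. We call the levels of $d_A(p,\cdot)$ {\bf inner spheres}.

\begin{question}\label{question}
What is the best constant in Theorem \ref{thm:sampaio}? For which functions does its conclusion hold? Does it hold for inner spheres?
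\end{question}

To answer, we need the following notions.

\begin{definition}
Let $m>0$. An {\bf $m$-steep path} is a path $\tau\mapsto e^\tau u(\tau)$, where $u$ is a $\frac1m$-Lipschitz mapping from an interval to $\Sp^{n-1}$. A continuous function is {\bf $m$-increasing} if it is strictly increasing along every $m$-steep path in its domain.

A {\bf gauge} for $A$ at $\omega$ is a continuous function $\varphi\colon A\to[0,+\infty)$ such that, for sequences in $A$, $\varphi(x_j)\to\omega$ if and only if $\|x_j\|\to\omega$. Its {\bf slope} is the infimum of the $m$ for which $\varphi$ is $m$-increasing near $\omega$, with $\inf\emptyset=+\infty$.
\end{definition}

A gauge need not be definable or Lipschitz. The Euclidean norm has slope $0$, and every radius function has finite slope (Proposition \ref{prop:radius}).

Let $A_r=\{x\in A;\|x\|=r\}$, and let $D_r$ be the largest inner diameter of a connected component of $\frac1rA_r$. It is a bounded function of $r$ when $A$ is definable. We set
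$$
K(m,D)=\sqrt{1+m^2}\;\frac{e^{mD/2}-1}{m\,\sin\big(\frac12\min\{D,\pi\}\big)},
$$
extended by continuity to $m=0$ and to $D=0$. Our main result is the following.

\begin{customthm}{\ref*{thm:main}}
Let $A\subset\R^n$ be a definable set, let $D=\limsup_{r\to\omega}D_r$, and let $\varphi$ be a gauge for $A$ at $\omega$ with finite slope $m$. Let $K>K(m,D)$. For all $t$ close to $\omega$, every connected component $L$ of $A_{\varphi,t}$ satisfies
$$
d_A(x,y)\le d_L(x,y)\le K\,d_A(x,y)\qquad\text{for all }x,y\in L.
$$
If the link of $A$ at $\omega$ is connected, then so is $A_{\varphi,t}$.
\end{customthm}

It follows from Theorem \ref{thm:scale}, which is uniform in definable families and also covers the intermediate scales.

In Section \ref{sec:key}, we show that a path in a definable set can be slid in an almost radial direction, with an error of higher order in its length. In Section \ref{sec:inner}, we use this to treat inner spheres.

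\begin{customthm}{\ref*{thm:inner}}
{\rm (a)} Let $A$ be a connected definable set and $p\in A$, with $p=0$ if $\omega=0$. Then $d_A(p,\cdot)$ is a gauge of slope $0$ at $\omega$. So Theorem \ref{thm:main} holds for inner spheres with any $K>K(0,D)$.

{\rm (b)} For each definable family of sets there are $K$ and $N$ with the following property. For every member $A$, every $p\in A$, and every $t>0$ outside $N$ intervals $[a,2a]$ depending on $(A,p)$, each connected component $L$ of $\{x\in A;d_A(p,x)=t\}$ satisfies $d_L\le Kd_A$.
\end{customthm}

The exceptional intervals are needed: take $A=\Sp^1\times\R$ and $t$ slightly smaller than $\pi$. We deduce that small and large inner spheres are homeomorphic to the link, and that they detect the LNE property (Corollaries \ref{cor:conic} and \ref{cor:lne}).

In Section \ref{sec:sharp}, we finish the answer to Question \ref{question}. The constant $K(m,D)$ is optimal for all $m$ and $D$, and for inner spheres it is the exact constant of every set with $D>0$ (Theorem \ref{thm:sharp}). Moreover, for gauges on $\R^n$, $n\ge3$, that are not constant on any radial segment, finite slope is necessary for the conclusion to hold uniformly on one simple family of cones (Theorem \ref{thm:converse}).

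Let us mention the closest earlier work. Valette \cite{Valette,Valette2} proved that the bi-Lipschitz type of a semialgebraic or subanalytic link does not depend on the definable radius function. His methods are not available in arbitrary o-minimal structures (see the introduction of \cite{Nguyen}). Bernig and Lytchak \cite{BL} constructed inner tangent cones of subanalytic sets and showed that their geodesics have directions. The value $K(0,D)$ is the one suggested by a metric cone, but tangent cones do not see pairs of points of $A_t$ at distance $o(t)$. Decompositions into $(1+\eps)$-LNE pieces, and chains through them, are due to Kurdyka and Orro \cite{KO}; we need a version with a polynomial number of pieces. The idea of moving the vertices of a chain to a common level is taken from \cite{MS,Nguyen,Sampaio}. Counting exceptional scales is in the spirit of \cite{CN}.

\bigskip
\noindent{\bf Notation:}
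\begin{itemize}
\item Definable means definable in an arbitrary fixed o-minimal structure on the real field. We use definable choice, cell decomposition and uniform finiteness freely (see \cite{Dries}). Sets are not assumed to be closed.
\item $\ell(\gamma)$ is the length of a path $\gamma$, and $d_X(x,y)\in[0,+\infty]$ is the infimum of the lengths of paths from $x$ to $y$ in $X$. The set $X$ is $C$-LNE if $d_X(x,y)\le C\|x-y\|$ on $X$.
\item If $\gamma$ avoids $0$, then $\ang(\gamma)=\ell(\gamma/\|\gamma\|)$, and $\osc(\gamma)$ is the oscillation of $\log\|\gamma\|$.
\item ``Near $\omega$'' means for $\|x\|$ close to $\omega$. The link at $\omega$ is $A_r$ for $r$ close to $\omega$. We put $D_r=0$ if $A_r=\emptyset$.
\item The letter $C$ denotes constants that may change from line to line.
\end{itemize}

\section{Main result}\label{sec:main}

Unless a single set is specified, $A$ runs over a definable family of subsets of $\R^n$. All auxiliary definable objects depend definably on the parameter of the family, and no constant depends on it.

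\subsection{Almost all scales}

A property of $r>0$, not necessarily definable, holds {\bf at almost all scales} if there is $N$ such that, for each value of the parameter, the set where it fails is covered by $N$ intervals $[a,2a]$. Finitely many such properties hold simultaneously at almost all scales. For fixed $R$, at almost all scales $r$ they hold on the whole of $[r/R,Rr]$. For a single set, they hold for all $r$ close to $\omega$.

An {\bf arc} is a definable mapping from a subset of $(0,+\infty)$ to some $\R^q$.

\begin{lemma}\label{lem:arc}
Let $z$ be an arc with $\|z(r)\|\le Br$, and let $\eta>0$. At almost all scales $r$, either $z$ is defined nowhere on $[r/2,2r]$, or it is defined and $C^2$ on this interval and satisfies there
$$\|z'(s)-z(s)/s\|\le\eta,\qquad \|sz''(s)\|\le\eta.$$
\end{lemma}
\begin{proof}
Put $s=e^\tau$ and $u(\tau)=z(s)/s$. Then $\dot u=z'-z/s$ and $\dot u+\ddot u=sz''$ are definable functions of $s$. Let $\eta'=\eta/2q$. The domain of $z$ is a union of boundedly many points and open intervals, on each of which $z$ is $C^2$ and each coordinate of $\dot u$ and $\ddot u$ stays above $\eta'$, below $-\eta'$, or in $[-\eta',\eta']$. Since $\|u\|\le B$, the first two cases occur only on $\tau$-intervals of bounded length.
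\end{proof}

\begin{lemma}\label{lem:slow}
Let $(Z_r)_{r>0}$ be a definable family of subsets of a closed unit ball, and let $\eta,T>0$. At almost all scales $e^{\tau_0}$, for all $\tau,\tau'\in[\tau_0-T,\tau_0+T]$, each point of $Z_{e^\tau}$ is within $\eta|\tau-\tau'|$ of a point of $Z_{e^{\tau'}}$.
\end{lemma}
\begin{proof}
Let $E$ be the set of those $r$ for which there are $u\in Z_r$ and $r'\in[r/2,2r]$ such that no point of $Z_{r'}$ is within $\eta|r'-r|/2r$ of $u$. Choose such a $u=u(r)$ definably on $E$, and apply Lemma \ref{lem:arc} to $ru(r)$ with $\eta/4$. At almost all scales, if $r\in E$, then $\|u'\|\le\eta/2r$ on $[r/2,2r]$, and the point $u(r')$ gives a contradiction. So $r\notin E$ at almost all scales. Since $|r'-r|\le 2r|\log(r'/r)|$, the lemma follows by going from $\tau$ to $\tau'$ in steps of size at most $\log 2$.
\end{proof}

\subsection{Flat cells}

We use the following theorem of Kurdyka and Parusi\'nski \cite[Theorem 1.3 and Proposition 1.4]{KP}. Every definable family of subsets of $\R^n$ is a finite union of definable families whose non-empty members are L-regular cells, in orthonormal coordinates that do not depend on the parameter. An L-regular cell is a $C^1$ submanifold and is $M_0$-LNE, where $M_0=M_0(n)$. If it is bounded, it is a graph, or a band between two graphs, of definable $C^1$ functions with gradients of norm at most $M_0$ on an L-regular cell of $\R^{n-1}$.

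\begin{definition}
Let $M\ge1$ and $0<\eps\le1$. An {\bf $(M,\eps)$-cell} is a set $P=P^n$ built from $P^0=\R^0$, in some orthonormal coordinates, as follows. Each $P^i\subset P^{i-1}\times\R$ is the graph of a function $f_i=g_i$ on $P^{i-1}$, or the open band between two functions $f_i<g_i$. Each $f_i$ and each $g_i$ is the sum of a linear form of norm at most $M$ and an $\eps$-Lipschitz function.
\end{definition}

We extend $f_i$ and $g_i$ continuously to $\overline{P^{i-1}}$. For $0\le\delta\le\frac12$, define $R^\delta\colon\R^n\to\overline P$ by $R^\delta(u)=v$, where $v_i$ is the point nearest to $u_i$ in the interval
\begin{equation}\label{eq:interval}
\big[\,f_i+\delta(g_i-f_i),\ g_i-\delta(g_i-f_i)\,\big],
\end{equation}
the functions being evaluated at $(v_1,\dots,v_{i-1})$. The mapping $R^0$ fixes $\overline P$. For $\delta>0$, the values of $R^\delta$ lie in $P$, and each point of $P$ is fixed by $R^\delta$ for small $\delta$. Each $v_i$ is a median of three numbers, so by induction $R^\delta$ is Lipschitz with a constant depending only on $n$ and $M$.

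\begin{lemma}\label{lem:path}
Let $P$ be an $(M,\eps)$-cell, $p,q\in\overline P$ and $0<\delta\le1$. The path
$$c^\delta_{p,q}(s)=R^{\delta s(1-s)}\big(p+s(q-p)\big),\qquad 0\le s\le1,$$
joins $p$ to $q$ and lies in $P$ for $0<s<1$. Its Lipschitz constant is at most $(1+C\eps)\|p-q\|+C\delta\diam P$, where $C=C(n,M)$.
\end{lemma}
\begin{proof}
Only the last assertion needs a proof. Put $u(s)=p+s(q-p)$, $v=c^\delta_{p,q}$ and $\lambda=\eps\|p-q\|+\delta\diam P$. We show by induction on $i$ that $v_i-u_i$ is $C\lambda$-Lipschitz. If $[\alpha(s),\beta(s)]$ is the interval \eqref{eq:interval} that defines $v_i(s)$, then
$$v_i-u_i=(\alpha-u_i)^+-(u_i-\beta)^+.$$
By induction, $\bar v=(v_1,\dots,v_{i-1})$ is affine up to a $C\lambda$-Lipschitz term, and hence so is $f_i(\bar v)$. The function $\delta s(1-s)(g_i-f_i)(\bar v)$ is $C\delta\diam P$-Lipschitz. Thus $\alpha-u_i$ is affine up to a $C\lambda$-Lipschitz term, so it is either monotone or $2C\lambda$-Lipschitz. It is non-positive at $s=0$ and $s=1$, so in the first case its positive part vanishes. The same argument applies to $u_i-\beta$.
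\end{proof}

Letting $\delta\to0$, we get for any set $X\supset P$
\begin{equation}\label{eq:lne}
d_X(p,q)\le(1+C\eps)\|p-q\|\qquad\text{for all }p,q\in X\cap\overline P.
\end{equation}

\begin{proposition}\label{prop:cells}
Let $(X_b)$ be a definable family of bounded subsets of $\R^n$. There are $M,C,c\ge1$ with the following property. For each $\eps\in(0,1]$, the family $(X_b)$ is a union of at most $C\eps^{-c}$ definable families whose non-empty members are $(M,\eps)$-cells, in coordinates that do not depend on $b$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By \cite{KP}, we may assume that $X_b$ is a graph or a band, given by $C^1$ functions $f_b\le g_b$ with gradients of norm at most $M_0$ on a submanifold $Y_b\subset\R^{n-1}$. The sets
$$Y_{b,\alpha,\beta,\kappa}=\{v\in Y_b;\ \|\nabla f_b(v)-\alpha\|\le\kappa,\ \|\nabla g_b(v)-\beta\|\le\kappa\}$$
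form one definable family, which does not depend on $\eps$. By induction, it is a union of $C'\eps^{-c'}$ families of $(M',\eps)$-cells $Z$. By \eqref{eq:lne}, these cells are $C_0$-LNE with $C_0$ independent of $\eps$.

Take $\kappa=\eps/C_0$. Integrating along paths in $Z$, we see that $f_b-\langle\alpha,\cdot\rangle$ and $g_b-\langle\beta,\cdot\rangle$ are $\eps$-Lipschitz on $Z$. Let $\alpha$ and $\beta$ run over a $\kappa$-net of the ball of radius $M_0$ with $O(\kappa^{1-n})$ points. The sets $X_b\cap(Z\times\R)$ are the required cells.
\end{proof}

\begin{lemma}[cf. \cite{KO}]\label{lem:chain}
Let $X$ be a union of $N$ relatively closed subsets, and let $\beta\colon[0,1]\to X$ be continuous. There are $0=s_0<\dots<s_k=1$, with $k\le N$, such that for each $l$ one of the subsets contains both $\beta(s_{l-1})$ and $\beta(s_l)$.
\end{lemma}
\begin{proof}
If $s_{l-1}<1$, one of the subsets contains $\beta(s)$ for values $s>s_{l-1}$ arbitrarily close to $s_{l-1}$, and so it contains $\beta(s_{l-1})$. Let $s_l$ be the last time at which $\beta$ is in this subset. No subset is used twice.
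\end{proof}

Together with \eqref{eq:lne} and Proposition \ref{prop:cells}, this shows that the connected components of a bounded member $X$ of a definable family have inner diameter at most $C\diam X$. In particular, $D_r\le D_*$ for a constant $D_*$. It also follows from \eqref{eq:lne} that $d_A$ induces the Euclidean topology.

\subsection{Sectors}

The next result replaces a path in $A$ by an almost flat sector of almost the same angle.

\begin{proposition}\label{prop:sector}
Let $\eps,T>0$. At almost all scales $e^{\tau_0}$ the following holds, with $I=[\tau_0-T,\tau_0+T]$. Let $\gamma$ be a rectifiable path from $x$ to $y$ in $A_I=\bigcup_{\tau\in I}A_{e^\tau}$, and let $\theta>(1+\eps)\ang(\gamma)+\eps\osc(\gamma)$. Then there is a mapping $F\colon[0,1]\times I\to\Sp^{n-1}$ such that:
\begin{enumerate}
\item $\Phi(s,\tau):=e^\tau F(s,\tau)$ lies in $A$, with $\Phi(0,\log\|x\|)=x$ and $\Phi(1,\log\|y\|)=y$;
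\item $F(s,\cdot)$ is $\eps$-Lipschitz for each $s$;
\item $F(\cdot,\tau)$ is Lipschitz with constant $\theta+\eps\big|\tau-\log\|x\|\big|$ for each $\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{claim}\label{claim:slow}
Let $\eta>0$.

{\rm (a)} Let $P_r\subset\Sp^{n-1}$ be a family of cells as in Proposition \ref{prop:cells}. At almost all scales, $P_{e^\tau}$ is empty for all $\tau\in I$ or for none. In the second case, the retractions $R^\delta_\tau(u)$ of $P_{e^\tau}$ are $\eta$-Lipschitz in $\tau\in I$, for all $u$ and $\delta$.

{\rm (b)} Let $Z_r\subset\Sp^{n-1}$ be a definable family. At almost all scales, every point of $Z_{e^{\tau_1}}$, $\tau_1\in I$, is the value at $\tau_1$ of an $\eta$-Lipschitz mapping $I\ni\tau\mapsto u(\tau)\in Z_{e^\tau}$.
\end{claim}
\begin{proof}
Apply Lemma \ref{lem:slow}, with a small $\eta'$, to the closed graphs of the functions $f_{i,\tau}$ and $g_{i,\tau}$ that define $P_{e^\tau}$. This gives the alternative in (a). Since these functions are $(M+1)$-Lipschitz, it also gives
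$$|f_{i,\tau}(v)-f_{i,\tau'}(v')|\le(M+1)\|v-v'\|+(M+2)\eta'|\tau-\tau'|$$
wherever the left side is defined, and likewise for $g_{i,\tau}$. Now (a) follows by induction on $i$. For (b), cover $Z_r$ by families of cells and take $u(\tau)=R^\delta_\tau(u)$ with $\delta>0$ small.
\end{proof}

Let $0<\eps'<1$. Cover $U_r=\frac1rA_r$ by $N$ families $P_{j,r}$ of $(M,\eps')$-cells, and put $Q_{j,r}=U_r\cap\overline{P_{j,r}}$. Apply Claim \ref{claim:slow}(a) to the families $P_{j,r}$, and Claim \ref{claim:slow}(b) to all the families $Q_{j,r}\cap Q_{j',r}$, including $j=j'$.

The sets $X_j=\bigcup_{\tau\in I}e^\tau Q_{j,e^\tau}$ cover $A_I$. They are closed in $A_I$, because the closure of a cell is the fixed point set of $R^0_\tau$, which is continuous in $(\tau,u)$. Lemma \ref{lem:chain} gives successive points $x=x_0,\dots,x_k=y$ of $\gamma$, with $k\le N$ and $x_{l-1},x_l\in X_{j_l}$. Put $j_0=j_1$ and $j_{k+1}=j_k$. Choose $\eta$-Lipschitz mappings
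$$u_l(\tau)\in Q_{j_l,e^\tau}\cap Q_{j_{l+1},e^\tau}\quad\text{with}\quad u_l(\log\|x_l\|)=x_l/\|x_l\|.$$
Let $w_l$ be the distance between $x_{l-1}/\|x_{l-1}\|$ and $x_l/\|x_l\|$, and let $H(\tau)=\osc(\gamma)+\big|\tau-\log\|x\|\big|$. Then
$$\sum_l w_l\le\ang(\gamma),\qquad\|u_l(\tau)-u_{l-1}(\tau)\|\le w_l+2\eta H(\tau).$$

Let $F_l(\cdot,\tau)$ be the path $c^\delta_{p,q}$ of the cell $P_{j_l,e^\tau}$, with $p=u_{l-1}(\tau)$ and $q=u_l(\tau)$. It lies in $U_{e^\tau}$, and it is $C\eta$-Lipschitz in $\tau$. Let $F$ be the concatenation of the $F_l$, where $F_l$ is given the time $(1-\eps')w_l/\sum_i w_i+\eps'/k$, or $1/k$ if all the $w_i$ vanish. By Lemma \ref{lem:path}, the Lipschitz constant of $F(\cdot,\tau)$ is at most
$$\frac{1+C\eps'}{1-\eps'}\ang(\gamma)+\frac{CN}{\eps'}\big(\eta H(\tau)+\delta\big).$$
Here $C$ depends only on $n$ and $M$, and so not on $\eps'$. We obtain (1)--(3) by choosing first $\eps'$, which fixes $N$, then $\eta$, and finally $\delta$. Only $\delta$ depends on $\gamma$ and $\theta$.
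\end{proof}

Taking $\gamma$ constant, we see that each point of $A_I$ lies on a $\frac1\eps$-steep path in $A$ defined on the whole of $I$.

\subsection{Comparison of the inner distances}

\begin{theorem}\label{thm:scale}
Let $m,\eps>0$. There is $T>0$ such that the following holds at almost all scales $r$. Let $x\in A_r$, and let $W$ be the connected component of $x$ in $\{y\in A;\ e^{-T}r\le\|y\|\le e^Tr\}$. Let $\varphi\colon W\to\R$ be any $m$-increasing function, $t=\varphi(x)$ and $L=\varphi^{-1}(t)$. Then:
\begin{enumerate}
\item[(i)] $\varphi(y)<t$ if $\|y\|=e^{-T}r$, and $\varphi(y)>t$ if $\|y\|=e^Tr$;
\item[(ii)] $d_L(x,y)\le\big(K(m,D_r)+\eps\big)\,d_A(x,y)$ for all $y\in L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $G(\theta)=\frac{\sqrt{1+m^2}}{m}(e^{m\theta/2}-1)$. Choose $\kappa\in(0,1)$ such that, for all $D\in[0,D_*]$,
\begin{equation}\label{eq:kappa}
\frac{G\big((1+\kappa)(D+\kappa)\big)}{\sin(\beta/2)}\le K(m,D)+\eps,\qquad\text{where }\beta=\min\{D+\kappa,\pi-\kappa\}.
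\end{equation}
This is possible because the left side extends continuously to $[0,D_*]\times[0,1]$, with value $K(m,D)$ at $\kappa=0$. Put
$$\Theta_*=2(D_*+1),\qquad \mu=\sin^2(\kappa/4),\qquad T=m\Theta_*+\log(2/\mu).$$
We apply Proposition \ref{prop:sector} with this $T$ and with a number $\eps_1<1/2m$ that is small in terms of $m$, $\kappa$ and $D_*$. After a dilation, we may assume that $r=1$. Write $D=D_r$.

\begin{claim}\label{claim:level}
Let $\gamma$ be a path in $W$ from $x$ to $y$, and let $\Theta\le\Theta_*$ satisfy
$$(1-2m\eps_1)\Theta>(1+\eps_1)\ang(\gamma)+\eps_1\osc(\gamma).$$

{\rm (a)} If $\big|\log\|y\|\big|\ge m\Theta$, then $\varphi(y)-t$ is non-zero and has the sign of $\log\|y\|$.

{\rm (b)} If $y\in L$, then $d_L(x,y)\le2\|y\|^{1/2}G(\Theta)$.
\end{claim}
\begin{proof}
Take $F$ and $\Phi$ for $\theta=(1-2m\eps_1)\Theta$. The image of $\Phi$ is connected, so it lies in $W$. On the rectangle $[0,1]\times[-m\Theta,m\Theta]$ we have
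\begin{equation}\label{eq:rect}
\begin{aligned}
\|F(s,\tau)-F(s',\tau')\|&\le(1-m\eps_1)\Theta|s-s'|+\eps_1|\tau-\tau'|\\
&\le\max\{\Theta|s-s'|,\ |\tau-\tau'|/m\}.
\end{aligned}
\end{equation}
Hence $\Phi$ sends the segments of the rectangle with $|\tau-\tau'|\ge m\Theta|s-s'|$ to $m$-steep paths. The paths $\Phi(s,\cdot)$ are also $m$-steep on all of $I$. Using the segments through $(0,0)$, we find
$$\varphi(\Phi(s,-m\Theta))<t<\varphi(\Phi(s,m\Theta)).$$
This gives (a). It also shows that there is a unique $h(s)\in I$ with $\Phi(s,h(s))\in L$, and that $|h(s)|<m\Theta$. No $m$-steep path meets $L$ twice, so $h$ is $m\Theta$-Lipschitz. By \eqref{eq:rect}, $F(s,h(s))$ is then $\Theta$-Lipschitz.

If $y\in L$, then $h(0)=0$ and $h(1)=\log\|y\|$, and $\Phi(s,h(s))$ joins $x$ to $y$ in $L$. Since $h(s)\le\min\{m\Theta s,\ h(1)+m\Theta(1-s)\}$, its length is at most
$$\sqrt{1+m^2}\,\Theta\int_0^1e^{h(s)}ds\le\frac{\sqrt{1+m^2}}{m}\Big(2\|y\|^{1/2}e^{m\Theta/2}-1-\|y\|\Big).$$
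Now (b) follows from $1+\|y\|\ge2\|y\|^{1/2}$.
\end{proof}

The set $W\cap A_1$ is connected, since any two of its points are joined by a path $F(\cdot,0)$. Each $y\in W$ is joined to it by a $\frac1{\eps_1}$-steep path. So $x$ is joined to $y$ by a path with $\ang\le D+2\eps_1T$ and $\osc\le T$. For small $\eps_1$, Claim \ref{claim:level} therefore applies to every $y\in W$ with $\Theta=D+\kappa$. This proves (i), and for $y\in L$ it gives
\begin{equation}\label{eq:far}
\big|\log\|y\|\big|<m(D+\kappa),\qquad d_L(x,y)\le2\|y\|^{1/2}G(D+\kappa).
\end{equation}

Let $y\in L\setminus\{x\}$. If $d_A(x,y)\ge2\|y\|^{1/2}\sin(\beta/2)$, then (ii) follows from \eqref{eq:kappa} and \eqref{eq:far}. Otherwise, let $\gamma$ be any path in $A$ from $x$ to $y$ with
$$\ell(\gamma)=2\|y\|^{1/2}\sin(\vartheta/2),\qquad0<\vartheta<\beta.$$
Then $\ell(\gamma)\le(1+\|y\|)\cos(\kappa/2)$. Every point $z$ of $\gamma$ satisfies $\big|2\|z\|-1-\|y\|\big|\le\ell(\gamma)$, and so
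$$\mu(1+\|y\|)\le\|z\|\le1+\|y\|.$$
Thus $\gamma$ lies in $W$, and $\osc(\gamma)\le\ell(\gamma)/\min\|\gamma\|\le\vartheta/2\mu$.

Develop $\gamma$ in the plane, keeping its norm and turning in one direction with its angular speed. This preserves length, and the law of cosines gives
$$\ell(\gamma)\ge2\|y\|^{1/2}\sin\big(\tfrac12\min\{\ang(\gamma),\pi\}\big).$$
Hence $\ang(\gamma)\le\vartheta$. For small $\eps_1$, Claim \ref{claim:level} applies with $\Theta=(1+\kappa)\vartheta$, and we obtain
$$\frac{d_L(x,y)}{\ell(\gamma)}\le\frac{G((1+\kappa)\vartheta)}{\sin(\vartheta/2)}\le\frac{G((1+\kappa)\beta)}{\sin(\beta/2)}\le K(m,D)+\eps.$$
The middle inequality holds because the numerator is convex in $\vartheta$, the denominator is concave, and both vanish at $0$. Taking the infimum over $\gamma$ proves (ii).
\end{proof}

\begin{theorem}\label{thm:main}
Let $A\subset\R^n$ be a definable set, let $D=\limsup_{r\to\omega}D_r$, and let $\varphi$ be a gauge for $A$ at $\omega$ with finite slope $m$. Let $K>K(m,D)$. For all $t$ close to $\omega$, every connected component $L$ of $A_{\varphi,t}$ satisfies
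$$
d_A(x,y)\le d_L(x,y)\le K\,d_A(x,y)\qquad\text{for all }x,y\in L.
$$
If the link of $A$ at $\omega$ is connected, then so is $A_{\varphi,t}$.
\end{theorem}
\begin{proof}
The function $K(m,D)$ is continuous, and it is increasing in $D$. Choose $m'>m$ and $\eps>0$ with $K(m',D+\eps)+\eps\le K$. If $t$ is close to $\omega$, then so is $r=\|x\|$ for every $x\in A_{\varphi,t}$. Hence $D_r\le D+\eps$, and Theorem \ref{thm:scale} applies at $x$ with $m'$. The set $W\cap A_{\varphi,t}$ is closed in $A_{\varphi,t}$, open in it by (i), and connected by (ii). So it is the component of $x$, and (ii) gives the second inequality. The first one is trivial.

Suppose that the link is connected. Concatenating the steep paths given by Proposition \ref{prop:sector}, we join any $y\in A_{\varphi,t}$ to $A_r\subset W$ by an $m'$-steep path near $\omega$. If $y\notin W$, this path crosses one of the boundary spheres of $W$. Then (i) and monotonicity give $\varphi(y)\ne t$, a contradiction. So $A_{\varphi,t}\subset W$.
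\end{proof}

The next result shows that Theorem \ref{thm:main} contains Theorem \ref{thm:sampaio}. It quantifies an argument in the proof of \cite[Lemma 2.5]{Nguyen}.

\begin{proposition}\label{prop:radius}
Let $B,\Lambda\ge1$. If $\varphi\colon A\to\R$ is definable and $\Lambda$-Lipschitz, and $\|x\|/B\le\varphi(x)\le B\|x\|$, then $\varphi$ is a gauge of slope at most $\sqrt{B^2\Lambda^2-1}$.
\end{proposition}
\begin{proof}
Partition $A$ into finitely many definable $C^1$ manifolds on which $\varphi$ is $C^1$. Let $\nabla\varphi$ be the gradient along them, and put $\alpha(x)=\langle\nabla\varphi(x),x/\|x\|\rangle$. Then $\alpha(x)-\varphi(x)/\|x\|\to0$ as $\|x\|\to\omega$. Otherwise this difference would stay away from $0$ along an arc $x(r)\in A_r$ contained in one of the manifolds, contradicting Lemma \ref{lem:arc} for the arc $(x(r),\varphi(x(r)))$. So $\alpha\ge1/B-o(1)$.

Let $\gamma=e^\tau u$ be $m$-steep. For almost every $\tau$, both $\gamma$ and $\varphi\circ\gamma$ are differentiable at $\tau$, and $\tau$ is not isolated in the preimage of the manifold that contains $\gamma(\tau)$. At such a point,
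$$(\varphi\circ\gamma)'=e^\tau\langle\nabla\varphi,u+\dot u\rangle\ge e^\tau\Big(\alpha-\tfrac1m\sqrt{\Lambda^2-\alpha^2}\Big).$$
This is positive near $\omega$ if $m>\sqrt{B^2\Lambda^2-1}$.
\end{proof}

\section{Some key results}\label{sec:key}

The proof of Proposition \ref{prop:radius} does not apply to $d_A(0,\cdot)$, since we cannot select definable arcs from conditions on its derivative. Instead, we will control the direction of an almost shortest path at its endpoint, through all smaller scales. For this, the errors must be summable over the scales. This section provides such estimates.

\subsection{Stability of the inner distance}

Item (b) below is the theorem of Kurdyka and Orro \cite{KO} for families.

\begin{proposition}\label{prop:stable}
There are $C,c\ge1$ such that the following holds for each $\eps\in(0,1]$.

{\rm (a)} If $\beta\colon[0,1]\to A$ is continuous, $\gamma\colon[0,1]\to\R^n$ is rectifiable and $\|\beta-\gamma\|\le\delta$, then
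$$d_A(\beta(0),\beta(1))\le(1+\eps)\ell(\gamma)+C\eps^{-c}\delta.$$

{\rm (b)} There is a definable $\rho\colon A\times A\to[0,+\infty]$ with $\rho\le d_A\le(1+\eps)\rho$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:cells} to the family $\{x\in A;\|x\|\le R\}$. We get $N\le C\eps^{-c}$ cells for which the constant in \eqref{eq:lne} is at most $1+\eps$. For large $R$, Lemma \ref{lem:chain} gives
$$d_A(\beta(0),\beta(1))\le(1+\eps)\sum_l\|\beta(s_l)-\beta(s_{l-1})\|\le(1+\eps)(\ell(\gamma)+2N\delta).$$
This proves (a). For (b), let $\rho(x,y)$ be the infimum of $\sum\|x_l-x_{l-1}\|$ over all $R$ and all chains in $A$ from $x$ to $y$ with at most $N$ steps, each step in the closure of one cell. The inequalities follow from Lemma \ref{lem:chain} and \eqref{eq:lne}.
\end{proof}

\subsection{Sliding of paths}

We first show that, near each point, a definable family moves by a translation, up to an error of order $3/2$.

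\begin{proposition}\label{prop:translate}
Let $(Z_r)_{r>0}$ be a definable family of subsets of $\R^q$, with $\|z\|\le Br$ on $Z_r$. There is $C_1=C_1(q,B)$ such that, for each $\eta\in(0,1]$, the following holds at almost all scales $r$. For every $z\in Z_r$ there is $\xi\in\R^q$, with $\|\xi-z/r\|\le\eta$, that has this property:
\begin{itemize}
\item[$(*)$] if $0<\varrho\le\frac12$, $z_1\in Z_{r_1}$, and $|r_1-r|$, $|r_2-r|$ and $\|z_1-z\|$ are at most $\varrho r$, then there is $z_2\in Z_{r_2}$ with
$\|z_2-z_1-(r_2-r_1)\xi\|\le C_1\varrho^{3/2}r.$
\end{itemize}
\end{proposition}
\begin{proof}
The constants $C$ in this proof depend only on $q$ and $B$, and we take $C_1$ larger than the last of them. Let $E$ be the definable set of those $r$ for which the assertion fails. Choose definably a point $z(r)\in Z_r$, $r\in E$, at which it fails. Let $E'\subset E$ be the set where $z$ is differentiable and $\|z'(r)-z(r)/r\|\le\eta$. For $r\in E'$, the vector $\xi=z'(r)$ violates $(*)$. Choose witnesses $\varrho(r)$, $r_1(r)$, $r_2(r)$, $z_1(r)$ definably.

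The set $\{(r_1(r),z_1(r));r\in E'\}$ has dimension at most $1$. Outside a bounded number of values of the first coordinate, it is a union of boundedly many graphs of arcs $y_j$, and $y_j(s)\in Z_s$. For each coordinate $w$ of each $y_j-z$, consider the arc
$$\zeta(s)=\sgn(w(s))\sqrt{s|w(s)|},\qquad|\zeta(s)|\le\sqrt{2B}\,s.$$
At almost all scales $r$, the interval $[r/2,2r]$ contains none of the excluded values, and the conclusion of Lemma \ref{lem:arc} holds for $z$, for the $y_j$ and for the $\zeta$. We show that such an $r$ is not in $E$.

Suppose that it is. Then $r\in E'$, and after a dilation $r=1$. We have $z_1=y_j(r_1)$ for some $j$. So $z$, $y_j$ and the corresponding arcs $\zeta$ are $C^2$ on $[\frac12,2]$, and $z'$, $z''$ and $\zeta'$ are bounded there by $C$. Now
$$\|y_j(r_1)-z(r_1)\|\le\|z_1-z(1)\|+\|z(1)-z(r_1)\|\le C\varrho.$$
Thus $|\zeta|\le C\varrho^{1/2}$ at $r_1$, and hence on $[1-\varrho,1+\varrho]$. Since $w=\zeta|\zeta|/s$, we get $|w'|\le C\varrho^{1/2}$ on this interval, and therefore $\|y_j'-z'(1)\|\le C\varrho^{1/2}$. Integrating from $r_1$ to $r_2$, we see that $z_2=y_j(r_2)$ satisfies
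$$\|z_2-z_1-(r_2-r_1)z'(1)\|\le C\varrho^{3/2}.$$
This contradicts the choice of the witnesses.
\end{proof}

In the next statement, the path $\gamma+\chi\nu$ need not lie in $A$.

\begin{proposition}[Sliding]\label{prop:slide}
There are $C\ge1$ and $a,s_0\in(0,\frac12)$ such that, for each $\eta\in(0,1]$, the following holds at almost all scales $r$. For every $x\in A_r$ there is a unit vector $\nu$, with $\|\nu-x/r\|\le\eta$, that has this property. Let $0<s\le s_0$, let $\gamma\colon[0,1]\to A$ be a path through $x$, and let $\chi\colon[0,1]\to\R$ be continuous with $\chi(0)=\chi(1)=0$. If $\ell(\gamma)$, $\ell(\gamma+\chi\nu)$ and $\sup|\chi|$ are at most $2sr$, then
$$d_A(\gamma(0),\gamma(1))\le\ell(\gamma+\chi\nu)+Cs^{1+a}r.$$
\end{proposition}
\begin{proof}
We first separate the sheets of $A$, following the normal embedding construction of \cite{BM}. By \cite{KP}, $A$ is a union of relatively closed $M_0$-LNE definable sets $X_1,\dots,X_k$. Let $d_P$ be the associated pancake distance, that is, the infimum of $\sum\|x_l-x_{l-1}\|$ over the chains whose consecutive points lie in a common $X_i$. It is definable, since no $X_i$ needs to be used twice, and $\|x-y\|\le d_P(x,y)\le d_A(x,y)\le M_0d_P(x,y)$. Put
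$$\Psi(x)=(x,\psi_1(x),\dots,\psi_k(x)),\qquad\psi_i(x)=\min\{\|x\|,\ d_P(x,X_i)\}.$$
Then $\|\Psi(x)\|\le C\|x\|$ and $\|\Psi(x)-\Psi(y)\|\le Cd_A(x,y)$. Conversely,
\begin{equation}\label{eq:embed}
d_A(x,y)\le5M_0\|\Psi(x)-\Psi(y)\|\qquad\text{if }\|\Psi(x)-\Psi(y)\|<\|y\|.
\end{equation}
Indeed, let $\delta=\|\Psi(x)-\Psi(y)\|>0$ and $x\in X_i$. Then $\psi_i(y)\le\delta<\|y\|$, so there is $y'\in X_i$ with $d_P(y,y')\le2\delta$. It satisfies $\|x-y'\|\le3\delta$, and hence $d_P(x,y)\le5\delta$.

Apply Proposition \ref{prop:translate} to $Z_r=\Psi(A_r)$, with $\eta/2$, and assume that $r=1$. Let $\xi$ be the vector obtained for $z=\Psi(x)$, let $\xi_0$ be its projection to $\R^n$, and put $\nu=\xi_0/\|\xi_0\|$. Then $\|\xi_0\|\ge\frac12$ and $\|\nu-x\|\le\eta$.

The continuous path $\Gamma=\Psi\circ\gamma+\chi\,\xi/\|\xi_0\|$ projects to $\gamma+\chi\nu$. For $v\in[0,1]$, use $(*)$ with
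$$z_1=\Psi(\gamma(v)),\quad r_1=\|\gamma(v)\|,\quad r_2=r_1+\chi(v)/\|\xi_0\|,\quad\varrho=Cs.$$
If $s_0$ is small, we get $y_v\in A$ with $\|y_v\|\ge\frac12$ and $\|\Psi(y_v)-\Gamma(v)\|\le Cs^{3/2}$. We may take $y_0=\gamma(0)$ and $y_1=\gamma(1)$.

Subdivide $[0,1]$ into intervals on which $\Gamma$ oscillates by at most $s^{3/2}$. By \eqref{eq:embed}, the points $y_v$ at consecutive vertices can be joined in $A$ by paths of length at most $Cs^{3/2}$. This gives a continuous path in $A$ with the same endpoints as $\gamma$, which stays within $Cs^{3/2}$ of $\gamma+\chi\nu$. We conclude by Proposition \ref{prop:stable}(a) with $\eps=s^a$ and $a=1/(2c+2)$, since then $\eps^{-c}s^{3/2}=s^{1+a}$.
\end{proof}

\section{Inner vs. Euclidean spheres}\label{sec:inner}

We now show that the inner and outer distances to a point have almost the same derivatives.

\begin{theorem}\label{thm:radial}
Suppose that every member $A$ of the family contains $0$. Let $\varphi=d_A(0,\cdot)$ and $\eps>0$. At almost all scales $t$, every $x\in A_{\varphi,t}$ satisfies:
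\begin{enumerate}
\item $(1-\eps)t\le\|x\|\le t$;
\item $\varphi(y)-\varphi(x)\le\|y\|-\|x\|+\eps\,d_A(x,y)$ for all $y\in A$ close enough to $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\eta>0$ be small. By Proposition \ref{prop:stable}(b), there is a definable function $\rho$ with $\rho\le\varphi\le(1+\eta)\rho$. Let $E$ be the set of those $r$ for which some $z\in A$ has $\rho(z)=r$ and $\|z\|\le(1-3\eta)r$. Choose such a $z(r)$ definably. By Lemma \ref{lem:arc}, at almost all scales, if $r\in E$, then $z$ is $C^1$ on $[\eta r/2,r]$ and $\|z'\|\le1-2\eta$ there. This gives
$$r\le\varphi(z(r))\le(1+\eta)\eta r/2+(1-2\eta)r<r.$$
So $r\notin E$ at almost all scales. Since $\rho(x)\in[t/(1+\eta),t]$, we obtain (1).

(2) Fix $0<\kappa\le\frac14$ with $20\kappa\le\eps$. We will choose $s_1\le s_0$, and then $\eta\le\kappa$, in terms of $\kappa$ and the family. By (1), at almost all scales $t$ we have $t\le(1+\eta)\|x\|$, and Proposition \ref{prop:slide} applies at $x$. After a dilation,
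$$\|x\|=1,\qquad\varphi(x)\le1+\eta,\qquad\|\nu-x\|\le\eta.$$
Let $s=2^{-j}s_1$ for an integer $j\ge0$. Let $\sigma$ be a path from $x$ to $0$ in $A$, parametrized by arc length, with
$$\ell(\sigma)\le\varphi(x)+\min\{s^2,\eta\}.$$
Put $V(\varrho)=\langle x-\sigma(\varrho),\nu\rangle/\varrho\le1$.

\begin{claim}\label{claim:momentum}
For suitable $s_1$ and $\eta$, we have $V(s)\ge1-\kappa^2$ for all $j$ and all such $\sigma$.
\end{claim}
\begin{proof}
The argument is an approximate form of conservation of momentum. First, $\|\sigma(s_1)\|\le\ell(\sigma)-s_1\le1+2\eta-s_1$. So $\langle x-\sigma(s_1),x\rangle\ge s_1-2\eta$, and
$$V(s_1)\ge1-2\eta/s_1-\eta.$$

Now let $s\le\varrho\le s_1$, $h=\varrho^{a/2}$, and $\chi(v)=-h\min\{v,\varrho-v\}$ for $v\in[0,\varrho]$. Almost everywhere, $\|\sigma'+\chi'\nu\|\le1+\chi'\langle\sigma',\nu\rangle+h^2/2$. So the length of $\sigma+\chi\nu$ on $[0,\varrho]$ is at most
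$$\varrho+h\varrho\big(V(\varrho/2)-V(\varrho)\big)+h^2\varrho/2.$$
On the other hand, $d_A(x,\sigma(\varrho))\ge\varrho-\varrho^2$ by the choice of $\sigma$. By Proposition \ref{prop:slide}, the same length is therefore at least $\varrho-C\varrho^{1+a}$. Hence
$$V(\varrho/2)\ge V(\varrho)-C\varrho^{a/2}.$$
Summing over $\varrho=s_1,s_1/2,\dots,2s$ gives $V(s)\ge1-2\eta/s_1-\eta-Cs_1^{a/2}$. Choose $s_1$ with $Cs_1^{a/2}\le\kappa^2/2$, and then $\eta$ with $2\eta/s_1+\eta\le\kappa^2/2$.
\end{proof}

Let $y\ne x$ be close to $x$, and put $d=d_A(x,y)$. Choose $j$ such that $\kappa s/2\le d<\kappa s$, and take $\sigma$ as above. Let $\gamma$ be a path from $y$ to $x$ of length less than $\kappa s$, followed by $\sigma|_{[0,s]}$.

If $b_0$ is the length of the projection of $\sigma|_{[0,s]}$ to $\nu^\perp$, then $b_0^2+s^2V(s)^2\le s^2$. So $b_0\le\sqrt2\,\kappa s$ by Claim \ref{claim:momentum}, and the projection of $\gamma$ to $\nu^\perp$ has length $b\le3\kappa s$. The number
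$$\Delta=\langle y-\sigma(s),\nu\rangle=sV(s)+\langle y-x,\nu\rangle$$
satisfies $s/2\le\Delta\le s+\langle y-x,\nu\rangle$.

Choose $\chi$, vanishing at the endpoints, so that $\langle\gamma+\chi\nu,\nu\rangle$ is an affine function of the arc length of the projection of $\gamma$, or of the parameter if $b=0$. Then $|\chi|\le\ell(\gamma)\le2s$, and
$$\ell(\gamma+\chi\nu)=\sqrt{\Delta^2+b^2}\le\Delta+9\kappa^2s\le2s.$$
We use Proposition \ref{prop:slide} once more, together with $\varphi(\sigma(s))\le\varphi(x)+s^2-s$:
\begin{align*}
\varphi(y)&\le d_A(y,\sigma(s))+\varphi(\sigma(s))\\
&\le\varphi(x)+\langle y-x,\nu\rangle+9\kappa^2s+Cs^{1+a}.
\end{align*}
Finally, $s\le2d/\kappa$ and $\langle y-x,\nu\rangle\le\|y\|-\|x\|+\eta d$. Thus
$$\varphi(y)-\varphi(x)\le\|y\|-\|x\|+19\kappa d+C(2d/\kappa)^{1+a},$$
which gives (2) for small $d$.
\end{proof}

Along a path $\gamma$ in $A$ parametrized by arc length, the function $\varphi\circ\gamma-\|\gamma\|$ is Lipschitz if it is finite. Suppose that (2) holds at all points of $\gamma$. Using it on both sides of each point, we get
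\begin{equation}\label{eq:deriv}
\big|(\varphi\circ\gamma-\|\gamma\|)'\big|\le\eps\quad\text{almost everywhere.}
\end{equation}
On an $m$-steep path, the norm increases at rate at least $m/\sqrt{1+m^2}$ per unit of length. So $\varphi$ is $m$-increasing on any set where (2) holds with $\eps<m/\sqrt{1+m^2}$.

\begin{theorem}\label{thm:inner}
{\rm (a)} Let $A$ be a connected definable set and $p\in A$, with $p=0$ if $\omega=0$. Then $d_A(p,\cdot)$ is a gauge of slope $0$ at $\omega$. So Theorem \ref{thm:main} holds for inner spheres with any $K>K(0,D)$.

{\rm (b)} For each definable family of sets there are $K$ and $N$ with the following property. For every member $A$, every $p\in A$, and every $t>0$ outside $N$ intervals $[a,2a]$ depending on $(A,p)$, each connected component $L$ of $\{x\in A;d_A(p,x)=t\}$ satisfies $d_L\le Kd_A$.
\end{theorem}
\begin{proof}
(a) The function $\varphi=d_A(p,\cdot)$ is at least $\|x-p\|$. By the remarks after Lemma \ref{lem:chain}, it is continuous and bounded on bounded sets. So it is a gauge. Apply Theorem \ref{thm:radial} to $A-p$. Since the gradient of $\|x-p\|-\|x\|$ tends to $0$ at infinity, \eqref{eq:deriv} holds near $\omega$ for each $\eps>0$. Hence the slope is $0$.

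(b) The sets $A-p$ form a definable family, so we may assume that $p=0$. Take $T$ from Theorem \ref{thm:scale} with $m=\eps=1$. At almost all scales $t$, every $x\in A_{\varphi,t}$ has $\|x\|\in[t/2,t]$, and Theorem \ref{thm:scale} holds at the scale $\|x\|$. The corresponding set $W$ has inner diameter at most $Ce^Tt$, so
$$e^{-T}t/2\le\varphi\le(1+Ce^T)t\quad\text{on }W.$$
Therefore, at almost all scales $t$, Theorem \ref{thm:radial}(2) holds with $\eps=\frac12$ at every point of every such $W$, and $\varphi$ is $1$-increasing on $W$. As in the proof of Theorem \ref{thm:main}, $W\cap A_{\varphi,t}$ is the component of $x$. We may take $K=K(1,D_*)+1$.
\end{proof}

\begin{corollary}\label{cor:conic}
Let $\varphi$ be a gauge of finite slope for a definable set $A$ at $\omega$, for instance the function in Theorem \ref{thm:inner}(a). There are an open interval $J$ with endpoint $\omega$, a link $A_{r_0}$, and a homeomorphism $\varphi^{-1}(J)\to A_{r_0}\times J$ whose second component is $\varphi$.
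\end{corollary}
\begin{proof}
For each $\eps>0$, a punctured neighbourhood of $0$ carries a continuous stratified vector field that is $\eps$-close to $x/\|x\|$ and has a continuous flow preserving $A$ (see the proof of \cite[Lemma 2.5]{Nguyen}). By inversion, the same holds at infinity. Its trajectories give a homeomorphism $H$ from $A_{r_0}\times J_0$ onto a punctured neighbourhood of $\omega$ in $A$, with $\|H(z,r)\|=r$, where $J_0$ is the interval between $r_0$ and $\omega$.

If $\eps$ is small, then $\varphi(H(z,r))$ is strictly increasing in $r$. So $(z,r)\mapsto(z,\varphi(H(z,r)))$ is a homeomorphism onto its image. Since $\varphi$ is a gauge, for $J$ close enough to $\omega$ this image contains $A_{r_0}\times J$, and the image of $H$ contains $\varphi^{-1}(J)$.
\end{proof}

\begin{corollary}\label{cor:lne}
Let $A$ and $\varphi=d_A(p,\cdot)$ be as in Theorem \ref{thm:inner}(a), and suppose that the link at $\omega$ is connected. Then $A$ is LNE at $\omega$ if and only if there is $C$ such that the inner spheres $A_{\varphi,t}$ are $C$-LNE for all $t$ close to $\omega$.
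\end{corollary}
\begin{proof}
The direct implication follows from Theorem \ref{thm:inner}(a). For the converse, by the link criterion (\cite{Nguyen} at $0$ and \cite[Corollary 4.3]{Sampaio} at infinity), it suffices to show that the sets $A_r$ are uniformly LNE.

Let $\eps$ be small, let $r$ be close to $\omega$, let $x,y\in A_r$, and put $d=d_{A_r}(x,y)\le D_*r$. By \eqref{eq:deriv}, $|\varphi(x)-\varphi(y)|\le\eps d$, and $\varphi$ increases at rate at least $\frac12$ along a $1$-steep path through $y$. So there is $y'$ with $\varphi(y')=\varphi(x)$ and $d_A(y,y')\le2\eps d$. With $K$ given by Theorem \ref{thm:main} for the Euclidean norm,
$$d/K\le d_A(x,y)\le C\|x-y'\|+2\eps d\le C\|x-y\|+2(C+1)\eps d.$$
For small $\eps$ this gives $d\le2KC\|x-y\|$.
\end{proof}

\section{Sharpness: the constant and the slope}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
{\rm (a)} For all $m,D\ge0$ there are a semialgebraic surface with connected link at $\omega$ and $\lim_{r\to\omega}D_r=D$, and a gauge of slope at most $m$, for which the conclusion of Theorem \ref{thm:main} fails for every $K<K(m,D)$.

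{\rm (b)} For every definable set with $D>0$ and every gauge of slope $0$, the conclusion fails for every $K<K(0,D)$.
\end{theorem}
\begin{proof}
(a) Suppose that $D>0$. Let $\Gamma\colon[0,D]\to\Sp^2$ be a simple path made of finitely many arcs of great circles and parametrized by arc length. Let $A$ be the cone over it, and put
$$\varphi(r\Gamma(s))=re^{-m\min\{s,D-s\}}.$$
The slope of $\varphi$ is at most $m$. The level $A_{\varphi,t}$ is a simple arc, and its endpoints are at distance $2t\sin(\frac12\min\{D,\pi\})$ in $A$. Its length is $2t\sqrt{1+m^2}\int_0^{D/2}e^{ms}ds$. The quotient is $K(m,D)$.

For $D=0$, take $A=\{x\in\R^2;\ x_1\ge0,\ |x_2|\le\min\{x_1^2,1\}\}$ and $\varphi=x_1+m|x_2|$. On $A$, the radial direction tends to $(1,0)$ at $\omega$, so the slope is at most $m$. For small $h$, the points $(t-mh,\pm h)$ give the quotient $\sqrt{1+m^2}=K(m,0)$.

(b) Take $r_j\to\omega$ with $D_{r_j}\to D$, and dilate so that $r_j=1$. The terms $o(1)$ refer to $j\to\infty$. Choose $x,y'\in A_1$ with $d_{A_1}(x,y')=D+o(1)$. By a diagonal argument, we may use Proposition \ref{prop:sector} with $T\to\infty$ and $\eps T\to0$. It gives a mapping from the flat sector of angle $D$, truncated at the radii $e^{\pm T}$, to $A$. This mapping sends the two boundary points of radius $1$ to $x$ and $y'$, and it multiplies lengths by at most $1+o(1)$. Hence
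$$d_A(x,y')\le2\sin\big(\tfrac12\min\{D,\pi\}\big)+o(1).$$

Let $L$ be the component of $x$ in its level. We may use Claim \ref{claim:level}(a) and \eqref{eq:far} with arbitrarily small $m$. They show that the norm is $1+o(1)$ on $L$, and that $L$ meets the path $\Phi(1,\cdot)$ at a point $y$ with $d_A(y,y')=o(1)$. A path of length $l$ from $x$ to $y$ in $L$, continued to $y'$, has $\ang\le(1+o(1))l+o(1)$ and $\osc=o(1)$. Proposition \ref{prop:sector}(3), at $\tau=0$, gives $d_{A_1}(x,y')\le(1+o(1))l+o(1)$. So $d_L(x,y)\ge D-o(1)$, and $d_L(x,y)/d_A(x,y)\ge K(0,D)-o(1)$.
\end{proof}

A {\bf wedge} is the cone over the union of two arcs of great circles that have a common endpoint and lengths in $[0,\pi/2]$. In particular, rays are wedges. The wedges in $\R^n$ form a semialgebraic family, and their links are connected.

\begin{theorem}\label{thm:converse}
Let $n\ge3$, and let $\varphi$ be a gauge for $\R^n$ at $\omega$ that is not constant on any radial segment. The following statements are equivalent:
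\begin{enumerate}
\item $\varphi$ has finite slope;
\item there is $K$ such that, for all $t$ close to $\omega$, every wedge $V$ satisfies $d_{V_{\varphi,t}}\le Kd_V$ on $V_{\varphi,t}$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Wedges are invariant under dilations, so for this family Theorem \ref{thm:scale} holds at every scale. For $t$ close to $\omega$, each ray meets the level $t$ only once. By Theorem \ref{thm:scale}(i), $V_{\varphi,t}\subset W$, and Theorem \ref{thm:scale}(ii) gives (2).

$(2)\Rightarrow(1)$. Fix $t$ close to $\omega$. Each ray meets $\varphi^{-1}(t)$, and by (2) the intersection is connected. So it is a single point $e^{h(u)}u$, $u\in\Sp^{n-1}$, and $\varphi(e^\tau u)-t$ has the sign of $\tau-h(u)$. The function $h$ is continuous, because the level is compact.

Let $u_1,u_2$ be at a small spherical distance $\delta$, with $h(u_2)-h(u_1)=2H>0$. Complete them to an equilateral spherical triangle with a third vertex $u_3$. Then $h(u_3)\ge h(u_1)+H$ or $h(u_3)\le h(u_2)-H$.

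In the first case, let $V$ be the wedge over the two sides that meet at $u_1$. Each of these sides contains a point where $h=h(u_1)+H$. This gives two points of $V_{\varphi,t}$, of the same norm $\varrho$, at distance at most $2\delta\varrho$ in $V$. Any path joining them in $V_{\varphi,t}$ passes through $e^{h(u_1)}u_1$, so its length is at least $2\varrho(1-e^{-H})$. Thus $1-e^{-H}\le K\delta$. In the second case, the wedge at $u_2$ gives $e^H-1\le K\delta$.

In both cases $H\le(K+o(1))\delta$ as $\delta\to0$. So $h$ is $2K$-Lipschitz for the spherical distance. If $m>2K$, then $\tau-h(u(\tau))$ is strictly increasing along every $m$-steep path. This holds for all $t$ close to $\omega$, and therefore the slope of $\varphi$ is at most $2K$.
\end{proof}

\end{document}
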